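\documentclass[aps,pra,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact Inverse Design and Limits of Domain-Wall Transport in an Ultracold Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Domain walls in a nondegenerate ultracold Bose gas can be steered through the transverse spin phase. The controls have so far been found by simulation and numerical search, and it is not known which motions are possible. Here we solve this inverse problem for the quantum Boltzmann equation in the limit of small Knudsen number, at any nonzero exchange strength. The longitudinal spin histories that effective magnetic fields can produce form a convex set, defined by spin conservation and one scalar inequality. For smooth targets that retain transverse spin, we construct the control field, show that it is unique up to a uniform offset, and prove that its error is at most of first order in the Knudsen number. Any smooth noncrossing wall trajectories can be programmed, at a domain contrast that we bound from both sides. For a large Leggett-Rice parameter $\mu$, we find the longest duration of a static or periodic program, including the prefactor of $\mu^2$. One further bound holds for all fields at every Knudsen number.
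\end{abstract}

\maketitle

Magnetic memory and logic schemes store information in the positions of domain walls, and they depend on moving those walls along chosen paths \cite{Parkin,Allwood}. Any such platform raises two questions: which motions can be produced, and which drive produces a given motion.

In ultracold gases above degeneracy, these questions can be posed for a well-tested kinetic equation \cite{Kinetic}. Exchange collisions rotate spin currents about the local magnetization \cite{Bashkin,Lhuillier}, and at short mean free path the kinetic equation reduces to Leggett's equations \cite{Leggett}. In a field gradient these equations have nearly stationary domain walls \cite{Dmitriev,Kuklov}, whose decay rate falls as the inverse square of the Leggett-Rice parameter $\mu$ \cite{Ragan}. Experiments with $^{87}$Rb showed that coherence slows the decay of domains \cite{Niroomand} and that a gradient can preserve them for more than 600~ms \cite{Graham}.

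Moving walls were studied recently. Farion, Pourzand, and McGuirk changed wall trajectories by rotating the central domain of a three-domain texture, and their simulations identified the transverse phase as a further control \cite{Farion}. The same group then approached the inverse problem with neural networks and local optimization over a few stages of linear field gradients, and tested the resulting controls experimentally \cite{Pourzand}. They note that their search can stall in local minima and that uniqueness is unknown. They also note that a failed search does not reveal whether the target is forbidden by the kinetic equation or only by the chosen family of controls.

Here we answer these questions in the collision-dominated limit, for any number of walls, any $\mu>0$, and fields of arbitrary shape. We prescribe the whole longitudinal magnetization, and with it the positions, widths, and contrast of the walls. The inverse problem then reduces to one diffusion equation for the squared spin length. Its loss term is convex, so the attainable histories form a convex set even though the forward dynamics is nonlinear. We construct the controls and prove from the kinetic equation that no field, however strong or finely structured, attains anything outside this set in the limit.

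Several ingredients come from other settings. Obtaining a phase from a continuity equation, and then a potential from the phase, is the fast-forward method for matter waves \cite{Torrontegui}. Squared amplitudes have been used to make finite-dimensional dissipative control problems convex \cite{Stefanatos}. Writing a transport cost as a supremum follows Benamou and Brenier \cite{Benamou}, and our error estimate uses a standard Hilbert expansion \cite{Bardos}.

The system is the quasi-one-dimensional pseudo-spin-1/2 gas of Refs.~\cite{Farion,Pourzand}, with a relaxation-time collision term whose rate is proportional to the density. Let $\tau$ and $\omega_{\rm ex}$ be the collision time and exchange frequency at peak density, so that $\mu=\omega_{\rm ex}\tau$. We measure length in units of the cloud width $\sigma_z$, velocity in units of $v_0=\sqrt{k_BT/m}$, and time in units of $\tau/\epsilon^2$, where $\epsilon=v_0\tau/\sigma_z$ is the Knudsen number. The magnetization density is the equilibrium phase-space density times the spin per atom $\vec u(z,v,t)$, which obeys
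\begin{equation}
\epsilon^2\partial_t\vec u+\epsilon\,\partial_0\vec u
=\big(\mu n\vec S+\epsilon^2\Delta\,\hat e\big)\times\vec u-n(\vec u-\vec S),
\qquad \partial_0=v\partial_z-V'\partial_v .
\label{eq:B}
\end{equation}
Here $n=e^{-V(z)}$ is the density relative to its peak, $\av{\cdot}$ is the average over a Maxwellian of unit variance, and $\vec S=\av{\vec u}$. The effective magnetic field $\Delta(z,t)$ points along the longitudinal spin axis $\hat e$. Primes and dots denote $\partial_z$ and $\partial_t$. The experiment of Ref.~\cite{Farion} has $\mu\simeq12$, $\epsilon\simeq0.17$, and a time unit of about $0.14$~s.

We close the trap with reflecting ends at $z=\pm L$. The potential is smooth and is flat near the ends, and it may be harmonic over any number of cloud widths. Reflection about the ends unfolds the system into a ring, on which spins and fields are even and currents are odd. ``Smooth'' will mean smooth on this ring, so that integrations by parts in $z$ leave no boundary terms. We write $\int$ for the integral over $|z|<L$, $\iint$ when time is also integrated from $0$ to $t_f$, and $N=\int n$.

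The gas starts in local equilibrium, $\vec u=\vec S_0(z)$, with a smooth longitudinal component $\zeta_0$ and a smooth transverse magnitude $\rho_0>0$. This allows both rotated domains and partial coherence. We set
\[
w_0=\tfrac12(\zeta_0^2+\rho_0^2),\qquad R_0=\max|\vec S_0|\le1 .
\]
A \emph{control} is a bounded field $\Delta$ together with an initial transverse phase, which in practice a short pulse of $\Delta$ would imprint. For each control, iteration along particle orbits gives a unique solution of Eq.~\eqref{eq:B}. Precession preserves $|\vec u|$ and collisions average $\vec u$, so $|\vec u|\le R_0$ at all times.

We first invert Leggett's equations,
\begin{equation}
n\,\partial_t\vec S+\vec J\,'=n\Delta\,\hat e\times\vec S,
\qquad \vec J-\mu\vec S\times\vec J=-\vec S\,',
\label{eq:L}
\end{equation}
and afterwards justify their use. A \emph{target} is a smooth function $\zeta(z,t)$ with $\zeta(z,0)=\zeta_0$ and constant total spin $\int n\zeta$. It fixes the longitudinal current $j$ through
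\begin{equation}
n\dot\zeta+j'=0,\qquad j(\pm L,t)=0,\qquad \zeta(z,0)=\zeta_0 .
\label{eq:cont}
\end{equation}
Write $\vec S=\rho\hat e_1+\zeta\hat e$, where $\hat e_1$ is the transverse unit vector at azimuth $\phi$, and let $\hat e_2=\hat e\times\hat e_1$. With $\vec J=J_1\hat e_1+J_2\hat e_2+j\hat e$, the second of Eqs.~\eqref{eq:L} has components
\[
J_1+\mu\zeta J_2=-\rho',\qquad
J_2-\mu(\zeta J_1-\rho j)=-\rho\phi',\qquad
j-\mu\rho J_2=-\zeta' .
\]
We introduce $w=|\vec S|^2/2$, so that $\rho^2=2w-\zeta^2$. For $\rho>0$ the three components are equivalent to
\begin{equation}
J_1=-\frac{w'+\zeta j}{\rho},\qquad
J_2=\frac{j+\zeta'}{\mu\rho},\qquad
\phi'=\frac{\mu(\zeta J_1-\rho j)-J_2}{\rho}.
\label{eq:phase}
\end{equation}

Next we project the first of Eqs.~\eqref{eq:L} on $\hat e$, $\hat e_2$, and $\vec S$, which form a basis when $\rho>0$. The projection on $\hat e$ is Eq.~\eqref{eq:cont}. The projection on $\hat e_2$ gives the field,
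\begin{equation}
\Delta=\dot\phi+\frac{J_2'+\phi'J_1}{n\rho}.
\label{eq:field}
\end{equation}
The second of Eqs.~\eqref{eq:L} implies $\vec S\cdot\vec J=-w'$ and $\vec S\,'\cdot\vec J=-|\vec J|^2$. The projection on $\vec S$ is therefore
\begin{equation}
n\dot w=w''-Q,\qquad
Q=|\vec J|^2=j^2+\frac{(w'+\zeta j)^2+(j+\zeta')^2/\mu^2}{2w-\zeta^2}.
\label{eq:w}
\end{equation}
Neither the phase nor the field appears in Eq.~\eqref{eq:w}. The squared spin length diffuses through the cloud and is consumed at the rate $Q$. In a flat domain with $|\vec S|=1$ and polarization $P$, and for large $\mu$, a current $j$ costs $Q\simeq j^2/(1-P^2)$. Rotating the central domain thus makes it cheaper to pass spin from one wall to the other, which is consistent with the faster motion seen in Ref.~\cite{Farion}.

The loss rate can also be written as
\begin{equation}
Q=\sup_{\alpha,\beta,\gamma}\Big[2\alpha j-2\beta w'+\frac{2\gamma}{\mu}(j+\zeta')
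-\alpha^2-2\alpha\beta\zeta-2(\beta^2+\gamma^2)w+\gamma^2\zeta^2\Big],
\label{eq:sup}
\end{equation}
with the maximum at $\beta=-(w'+\zeta j)/\rho^2$, $\gamma=(j+\zeta')/(\mu\rho^2)$, and $\alpha=j-\beta\zeta$. The bracket is affine in $(\zeta,w,j,\zeta',w')$ apart from the convex term $\gamma^2\zeta^2$. Hence $Q$ is jointly convex in these five variables. We use Eq.~\eqref{eq:sup} to define $Q$ when $2w\le\zeta^2$ as well; it is infinite if $2w<\zeta^2$. Relaxing Eq.~\eqref{eq:w} then gives the convex constraint
\begin{equation}
n\dot w-w''+Q\le0,\qquad w(z,0)\le w_0 .
\label{eq:ineq}
\end{equation}
We call a target \emph{regular} if some smooth $w$ with $2w>\zeta^2$ satisfies Eq.~\eqref{eq:ineq}. Our first result is that the relaxation loses nothing.

\textbf{(I)} \emph{A target is produced by a smooth solution of Eqs.~\eqref{eq:L} with $\rho>0$ if and only if it is regular. The control is obtained by solving Eq.~\eqref{eq:w} from $w_0$ and evaluating Eqs.~\eqref{eq:phase} and \eqref{eq:field}. It is unique up to a spatially uniform rotation about $\hat e$. With this control, the solution of the Boltzmann equation \eqref{eq:B} satisfies}
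\begin{equation}
\max_{0\le t\le t_f}\Big[\int n\,(S_\parallel-\zeta)^2\Big]^{1/2}\le C\epsilon ,
\label{eq:err}
\end{equation}
\emph{where $C$ does not depend on $\epsilon\le1$.}

The proof uses a comparison principle. Fix a target, let $w$ satisfy Eq.~\eqref{eq:ineq}, and let a smooth $w_+$ with $2w_+>\zeta^2$ satisfy both inequalities in reverse. Bound $Q(w)$ from below by the bracket in Eq.~\eqref{eq:sup}, using the $\alpha,\beta,\gamma$ that are optimal for $w_+$. The difference $d=w-w_+$ then obeys
\[
n\dot d\le d''+2\beta d'+2(\beta^2+\gamma^2)d,\qquad d(z,0)\le0 .
\]
The linear maximum principle gives $w\le w_+$. The coefficients are smooth, so this conclusion also holds when $w$ satisfies Eq.~\eqref{eq:ineq} only weakly.

Regularity is necessary by Eq.~\eqref{eq:w}. To see that it is sufficient, let $w_-$ be the function that makes the target regular, and solve Eq.~\eqref{eq:w} from $w_0$. We use a standard fact about scalar uniformly parabolic equations on a ring whose smooth nonlinearity grows at most quadratically in $w'$. Smooth data give a unique smooth solution, which continues as long as its values stay in a compact subset of the domain of the nonlinearity (Ref.~\cite{LSU}, Chap.~V). Here $w\le\max w_0$ because $Q\ge0$, and $w\ge w_-$ by comparison. Thus $2w-\zeta^2$ stays above a positive constant, and the solution reaches $t_f$.

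Equation~\eqref{eq:phase} now gives an odd $\phi'$, so $\phi$ is smooth on the ring. It is determined up to a function of time, and Eq.~\eqref{eq:field} then determines $\Delta$. Every step leading from Eqs.~\eqref{eq:L} to these formulas was an equivalence, which proves existence and uniqueness of the control.

To prove Eq.~\eqref{eq:err}, let $\vec S$ and $\vec J$ denote this hydrodynamic solution and define
\[
\vec U=\vec S+\epsilon v\vec K_1+\epsilon^2(v^2-1)\vec K_2,\qquad
\vec K_1=\vec J/n,\qquad
\vec K_2-\mu\vec S\times\vec K_2=-\vec K_1'/n .
\]
The last equation is solvable because $\vec S\times$ is antisymmetric. We have $\av{\vec U}=\vec S$ and $\partial_0(v\vec K_1)=(v^2-1)\vec K_1'+\vec J\,'/n$. By Eqs.~\eqref{eq:L}, $\vec U$ therefore solves Eq.~\eqref{eq:B} up to $\epsilon^3$ times a polynomial in $v$ with bounded coefficients.

Let $\vec r=\vec u-\vec U$, $\vec r_1=\vec r-\av{\vec r}$, and $\|\vec r\|^2=\int n\av{|\vec r|^2}$. Both $\partial_0$ and the precession of $\vec r$ are antisymmetric in this norm. Consequently
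\[
\frac12\frac{d}{dt}\|\vec r\|^2\le
\frac1{\epsilon^2}\int n^2\Big[\mu\big\langle\vec r\cdot(\av{\vec r}\times\vec U)\big\rangle-\av{|\vec r_1|^2}\Big]+C\epsilon\|\vec r\| .
\]
In the triple product we may replace $\vec r$ by $\vec r_1$. Since $\av{\vec r_1}=0$, we may then replace $\vec U$ by $\vec U-\vec S$. The square bracket is thus at most $\frac14\mu^2|\av{\vec r}|^2\av{|\vec U-\vec S|^2}\le C\epsilon^2|\av{\vec r}|^2$, and the right side is at most $C\|\vec r\|^2+C\epsilon\|\vec r\|$. Initially $\|\vec r\|=O(\epsilon)$, so Gronwall's inequality gives Eq.~\eqref{eq:err} and completes the proof of (I).

Result (I) does not yet exclude better controls. A field could vary on the scale of the mean free path or the collision time, or it could drive the transverse spin through zero. To cover these cases, let $\mathcal C$ be the set of bounded $\zeta$ for which Eqs.~\eqref{eq:cont} and \eqref{eq:ineq} hold weakly, with some bounded $w$ and with $j,\zeta',w'$ square integrable. For Eq.~\eqref{eq:ineq} this means
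\begin{equation}
\iint\big[Q\psi-w(n\dot\psi+\psi'')\big]\le\int n\,w_0\,\psi(z,0)
\label{eq:weak}
\end{equation}
for every smooth $\psi\ge0$ that vanishes near $t_f$. The set $\mathcal C$ is convex, and our main result identifies it with everything the gas can do.

\textbf{(II)} \emph{Let $\epsilon\to0$ at fixed $\mu$, with arbitrary controls that may depend on $\epsilon$. Every weak limit of $S_\parallel$ from Eq.~\eqref{eq:B} lies in $\mathcal C$. Conversely, every element of $\mathcal C$ is the mean-square limit of $S_\parallel$ for suitable smooth controls.}

For the first half, we return to $\vec S=\av{\vec u}$ and define $\vec h=n(\vec u-\vec S)/\epsilon$, $\vec J=\av{v\vec h}$, and $E=|\vec u|^2/2$. The field drops out of the equations for $u_\parallel$ and $E$:
\[
(\epsilon\partial_t+\partial_0)u_\parallel=\mu(\vec S\times\vec h)_\parallel-h_\parallel,\qquad
(\epsilon\partial_t+\partial_0)E=-\vec S\cdot\vec h-\frac{\epsilon}{n}|\vec h|^2 .
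\]
Any function $a(z,v)$ satisfies $n\av{\partial_0a}=(n\av{va})'$ and $\av{v\partial_0a}=\av a'+(n\av{(v^2-1)a})'/n$. With $H=\av{(v^2-1)h_\parallel}$, the first two velocity moments are exactly
\begin{align}
n\dot S_\parallel+J_\parallel'&=0,\label{eq:m1}\\
n\,\partial_t\av E+\Big(\vec S\cdot\vec J+\frac{\epsilon}{2n}\av{v|\vec h|^2}\Big)'&=-\av{|\vec h|^2},\label{eq:m2}\\
\frac{\epsilon^2}{n}\dot J_\parallel+S_\parallel'+\frac{\epsilon}{n}H'&=\mu(\vec S\times\vec J)_\parallel-J_\parallel,\label{eq:m3}\\
\epsilon\,\partial_t\av{vE}+\av E'+\frac1n\big(n\av{(v^2-1)E}\big)'&=-\vec S\cdot\vec J-\frac{\epsilon}{n}\av{v|\vec h|^2}.\label{eq:m4}
\end{align}
Integrating Eq.~\eqref{eq:m2} gives
\begin{equation}
\iint\av{|\vec h|^2}=\int n\big[w_0-\av E_{t=t_f}\big]\le\tfrac12NR_0^2 .
\label{eq:diss}
\end{equation}

Hence $\vec J$ and $H$ are bounded in mean square, uniformly in the control, and $\vec u-\vec S\to0$ in mean square. It follows that $\av{(v^2-1)E}\to0$. Because $|\vec u-\vec S|\le2$, the term
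\[
\frac{\epsilon}{n}\av{|v||\vec h|^2}\le\av{v^4}^{1/4}\av{|\vec u-\vec S|^4}^{1/4}\av{|\vec h|^2}^{1/2}
\]
also tends to zero after integration. Choose a subsequence on which $S_\parallel$, $J_\parallel$, and $\av E$ converge weakly to $\zeta$, $j$, and $w$. Equation~\eqref{eq:m1} becomes Eq.~\eqref{eq:cont}. Equations~\eqref{eq:m3} and \eqref{eq:m4} give the weak limits
\begin{equation}
\mu(\vec S\times\vec J)_\parallel\rightharpoonup j+\zeta',\qquad \vec S\cdot\vec J\rightharpoonup-w' .
\label{eq:lim}
\end{equation}
The left sides are bounded in mean square, so $\zeta'$ and $w'$ are square integrable.

Now take any bounded functions $\alpha,\beta,\gamma$ and set $\vec X=\alpha\hat e+\beta\vec S+\gamma\,\hat e\times\vec S$. Then $\av{|\vec h|^2}\ge|\vec J|^2\ge2\vec J\cdot\vec X-|\vec X|^2$. Using $|\vec S|^2\le2\av E$ and $S_\parallel^2\ge2\zeta S_\parallel-\zeta^2$, we obtain
\[
\av{|\vec h|^2}\ge2\alpha J_\parallel+2\beta\,\vec S\cdot\vec J+2\gamma(\vec S\times\vec J)_\parallel
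-\alpha^2-2\alpha\beta S_\parallel-2(\beta^2+\gamma^2)\av E+\gamma^2(2\zeta S_\parallel-\zeta^2).
\]
By Eq.~\eqref{eq:lim}, the right side converges weakly to the bracket in Eq.~\eqref{eq:sup}. We multiply Eq.~\eqref{eq:m2} by $\psi$, integrate, pass to the limit, and take the supremum over $\alpha,\beta,\gamma$. The result is Eq.~\eqref{eq:weak}, so $\zeta\in\mathcal C$.

For the second half of (II), it suffices by (I) to approximate each $\zeta\in\mathcal C$ by regular targets. Ordinary diffusion supplies one target with room to spare. Let $n\dot\zeta_F=\zeta_F''$ with initial value $\zeta_0$, and put
\[
j_F=-\zeta_F',\qquad \rho_F=\tfrac12e^{-t}\min\rho_0,\qquad w_F=\tfrac12(\zeta_F^2+\rho_F^2).
\]
The triple $\mathsf F=(\zeta_F,w_F,j_F)$ has $Q=\zeta_F'^2$ and $n\dot w_F-w_F''+Q=-n\rho_F^2$. It satisfies $2w>\zeta^2$ and both parts of Eq.~\eqref{eq:ineq} strictly.

Let $(\zeta,w,j)$ be a weak solution of Eqs.~\eqref{eq:cont} and \eqref{eq:ineq}. Extend it to $-1<t<0$ as $(\zeta_0,w_0-Ct,0)$. For large $C$ the differential relations hold there too, since $\rho_0>0$. Average the triple smoothly over times between $t-2\delta_t$ and $t-\delta_t$. By Jensen's inequality this preserves both differential relations. The initial values become $\zeta_0$ and $w_0+O(\delta_t)$, and $\dot\zeta$ and $\dot w$ become bounded.

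Then convolve in $z$ with a smooth, even, nonnegative kernel $\kappa$ of width $\delta_z$, and call the resulting smooth triple $\mathsf A$. By Jensen's inequality again, it satisfies
\[
2w\ge\zeta^2,\qquad n\dot\zeta+j'=c_1,\qquad n\dot w-w''+Q\le c_2 .
\]
The errors $c_{1,2}$ come from commuting the convolution with $n$, and they are uniformly $O(\delta_z/\delta_t)$. Define $b(t)$ by $N\dot b=\int c_1$ and $b(0)=0$, and let
\[
\mathsf D=\Big(\zeta_0-\kappa*\zeta_0-b,\ \ 0,\ \ \int_{-L}^z(n\dot b-c_1)\,dz\Big).
\]
Then $\mathsf A+\mathsf D$ satisfies Eq.~\eqref{eq:cont} exactly, while $\mathsf D$ and $\mathsf D'$ tend to zero uniformly as $\delta_z\to0$. For $0<\theta<1$, consider
\[
(1-\theta)(\mathsf A+\mathsf D)+\theta\,\mathsf F=(1-\theta)\mathsf A+\theta\Big[\mathsf F+\frac{1-\theta}{\theta}\mathsf D\Big].
\]
The left form shows that this triple obeys Eq.~\eqref{eq:cont}. The right form and convexity show that, as $\delta_z\to0$,
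\[
2w-\zeta^2\ge\theta\rho_F^2-o(1),\qquad n\dot w-w''+Q\le-\theta n\rho_F^2+o(1).
\]
Its initial $w$ lies below $w_0$ once $\delta_t$ and $\delta_z$ are small compared with $\theta$. Its first component is therefore a regular target. Taking $\delta_z$, $\delta_t$, and $\theta$ to zero, in that order, recovers $\zeta$ in mean square and completes the proof of (II).

These results turn the design of wall motion into convex optimization. Describe the desired domains by a smooth pattern $\xi(z,t)$ with $|\xi|\le1$, whose zeros are the walls. The requirement that $\zeta\ge\eta\xi$ where $\xi>0$, and $\zeta\le\eta\xi$ where $\xi<0$, is linear in $\zeta$ and in the contrast $\eta$. Every local maximum of $\eta$ over $\mathcal C$ is therefore global.

Simple choices of $w$ already give explicit answers. Any smooth noncrossing paths inside the trap are the simple zeros of some smooth pattern $\xi_0$. The integral $\int n\xi_0e^{k\xi_0}$ increases strictly from $-\infty$ to $\infty$ with $k$, so it vanishes at a smooth $k(t)$. A constant multiple of $\xi_0e^{k(t)\xi_0}$ is then a pattern $\xi$ with the same walls and with conserved total spin. For any spin-conserving pattern, let $\iota=-\int_{-L}^zn\dot\xi\,dz$ and define
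\[
G=R_0^2\iota^2+\frac{(\iota+\xi')^2}{\mu^2},\qquad
A=\int_0^{t_f}\max_z\frac Gn\,dt,\qquad B=\frac1N\iint G .
\]

\textbf{(III)} \emph{Prepare the gas with uniform spin length $R_0$ and $\zeta_0=\eta\xi(z,0)$. The target $\eta\xi$ is regular if}
\begin{equation}
0<\eta<\sqrt{A+R_0^2}-\sqrt A ,
\label{eq:contrast}
\end{equation}
\emph{and it lies outside $\mathcal C$ if $\eta>R_0^2/\sqrt{2B}$. In particular, all smooth noncrossing wall trajectories can be programmed at positive contrast.}

For the first claim, choose a smooth $a(t)\ge\max_z(G/n)$ whose integral is arbitrarily close to $A$. Take the uniform function $w=(\eta^2+y)/2$, where
\[
y(t)^2=(R_0^2-\eta^2)^2-4\eta^2\int_0^ta\,dt .
\]
Equation~\eqref{eq:contrast} is equivalent to $R_0^2-\eta^2>2\eta\sqrt A$, which keeps $y$ positive. Then $2w-\zeta^2\ge y$ and $Q\le\eta^2G/y\le-n\dot w$, as required. For the second claim, the maximum principle gives $2w\le R_0^2$ throughout $\mathcal C$. Equation~\eqref{eq:weak}, with a uniform $\psi$ that falls from 1 to 0 just before $t_f$, then yields
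\begin{equation}
\iint\Big[j^2+\frac{(j+\zeta')^2}{\mu^2R_0^2}\Big]\le\iint Q\le\tfrac12NR_0^2 .
\label{eq:budget}
\end{equation}
For $\zeta=\eta\xi$ this reads $2\eta^2B\le R_0^4$.

Equation~\eqref{eq:budget} displays two regimes. Fast motion spends spin length on the current $j$, and slow motion spends it on holding the gradient $\zeta'$ against diffusion. The inequality of arithmetic and geometric means bounds the first integrand below by $2|j\zeta'|/(1+\sqrt{1+\mu^2R_0^2})$. Therefore
\begin{equation}
\iint|j\zeta'|\le\tfrac14NR_0^2\Big(1+\sqrt{1+\mu^2R_0^2}\Big).
\label{eq:range}
\end{equation}
The left side does not depend on the pace at which a sequence of profiles is traversed. For a domain with two monotonic walls of height $\delta\zeta$, carried rigidly through gas of uniform density $n$, it equals $n(\delta\zeta)^2$ times the path length. The range of such a domain thus grows at most linearly in $\mu$, whatever the field.

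At large $\mu$ the limit can be found exactly. Let $\zeta=f(z,t/\mu)$, where $f(z,s)$ is smooth, conserves total spin, is periodic or constant in $s$, and has $f'\not\equiv0$. Let the initial spin length be uniform, with $R_0>P=\max|f|$. Put $I=-\int_{-L}^zn\,\partial_sf\,dz$, so that $j=I/\mu$, and denote the average over $s$ by an overbar.

\textbf{(IV)} \emph{The longest duration $t_*$ for which this program lies in $\mathcal C$ satisfies}
\begin{equation}
\lim_{\mu\to\infty}\frac{t_*}{\mu^2}=N\int_P^{R_0}\frac{R\,dR}{\Gamma(R)},\qquad
\Gamma(R)=\overline{\int\frac{R^2I^2+f'^2}{R^2-f^2}} .
\label{eq:life}
\end{equation}

To prove this, fix a small $\delta$ of either sign. Let $Q_\delta$ be $Q$ with $2w$ replaced by $2w+\delta$; the comparison principle holds for $Q_\delta$ as well. Define
\[
q=I^2+\frac{f^2I^2+f'^2}{R^2+\delta-f^2},\qquad\Gamma_\delta(R)=\overline{\int q}.
\]
Let $R(t)$ solve $\mu^2NR\dot R=\delta-\Gamma_\delta(R)$ from $R(0)^2=R_0^2+\delta$, up to the time $t_\delta$ at which $R^2+\delta-P^2=|\delta|/2$. Since $\Gamma_\delta$ is bounded below by a positive constant, $t_\delta/\mu^2$ tends to the integral in Eq.~\eqref{eq:life} as $\delta\to0$. Now set
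\[
w_\delta=\frac{R^2}2+\frac{\chi_1(s,R)}{\mu}+\frac{\chi_2(z,s,R)}{\mu^2},\qquad
N\partial_s\chi_1=\Gamma_\delta-\int q,\qquad \chi_2''=q-\frac nN\int q .
\]
The two sources have zero mean in $s$ and in $z$, respectively, so $\chi_{1,2}$ can be chosen smooth and periodic. Substitution gives $Q_\delta=q/\mu^2+O(\mu^{-3})$ and
\[
n\dot w_\delta-w_\delta''+Q_\delta=\frac{n\delta}{N\mu^2}+O(\mu^{-3}),
\]
uniformly for $t\le t_\delta$.

For $\delta<0$ we have $Q\le Q_\delta$. At large $\mu$ the function $w_\delta$ then satisfies Eq.~\eqref{eq:ineq}, and the program is regular up to $t_\delta$. For $\delta>0$ we have $Q\ge Q_\delta$, so comparison gives $w\le w_\delta$ for every admissible $w$. During the last period before $t_\delta$ this would force $2w\le P^2-\delta/2+O(1/\mu)$, which contradicts $2w\ge\zeta^2$. Hence $t_*\le t_\delta$ in this case. Letting $\mu\to\infty$ and then $\delta\to0$ proves (IV).

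A period lasts a time proportional to $\mu$, so a domain can be shuttled a number of times proportional to $\mu$. The linear scaling in Eq.~\eqref{eq:range} is therefore attained. For a static isolated wall $f=P\tanh(z/\lambda)$ with $\lambda\ll L$, the integral is elementary:
\[
\Gamma(R)=\frac2\lambda\Big[1-\frac{R^2-P^2}{RP}\,\mathrm{artanh}\frac PR\Big]\le\frac2\lambda .
\]
The $\mu^2$ scaling of a static wall's lifetime in a fixed field was known \cite{Ragan}. Equation~\eqref{eq:life} covers moving walls as well and gives the optimum over all fields. For two separated walls with $R_0=1$, $P=0.8$, and the parameters of Ref.~\cite{Farion} ($N\simeq2.5$, $\lambda\simeq0.37$), it suggests holding times of order 1~s. The slow stage observed there without a field ends near 40~ms. This estimate is only indicative, because it applies an asymptotic formula at finite $\epsilon$ and $\mu$.

One restriction needs no limit at all.

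\textbf{(V)} \emph{For any $\epsilon>0$ and any control, let $\zeta=S_\parallel$ and $j=J_\parallel$ be taken from Eq.~\eqref{eq:B}. For every smooth $\Theta(z,t)$ of compact support in the open space-time domain,}
\begin{equation}
\iint\Big\{j^2+2\Theta j-2\Theta'\zeta-\frac{2\epsilon^2}{n}\dot\Theta j
-\mu^2(R_0^2-\zeta^2)\Theta^2-2\epsilon^2\big[(\Theta/n)'\big]^2\Big\}
\le\int n\Big[w_0-\tfrac12\zeta(z,t_f)^2\Big].
\label{eq:exact}
\end{equation}

By Eq.~\eqref{eq:m3}, the terms linear in $\Theta$ integrate to $\iint[2\mu\Theta(\vec S\times\vec J)_\parallel+2\epsilon H(\Theta/n)']$. Since $|\vec S_\perp|^2\le R_0^2-\zeta^2$, completing the two squares bounds the left side of Eq.~\eqref{eq:exact} by $\iint(|\vec J|^2+H^2/2)$. The functions $v$ and $(v^2-1)/\sqrt2$ are orthonormal, so this is at most $\iint\av{|\vec h|^2}$. Equation~\eqref{eq:diss} and $\av E\ge\zeta^2/2$ finish the proof. The argument does not use the reflecting ends, so it also holds in the untruncated harmonic trap.

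Given the initial state, Eq.~\eqref{eq:exact} involves only the longitudinal history. A target that violates it for a single $\Theta$ is forbidden by the kinetic equation itself. For example, no field holds a nonuniform profile fixed forever. For a small static $\Theta$ with $\int\Theta\zeta'>0$, switched on and off smoothly, the left side grows in proportion to $t_f$ while the right side stays constant.

The results have definite limits. The characterization (II) is complete only as $\epsilon\to0$, and we have not evaluated the constant in Eq.~\eqref{eq:err}, which depends on the target, the trap, and $\mu$. At the Knudsen number of present experiments, Eq.~\eqref{eq:exact} is exact within the model, but Eq.~\eqref{eq:field} is a leading-order design whose accuracy remains to be tested. That field generally needs a shaped profile rather than a linear gradient, and it can become large where the density or the transverse spin is small. As in Refs.~\cite{Farion,Pourzand}, the model omits atom loss and the mechanical force of the field.

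We have determined which longitudinal spin histories an effective magnetic field can produce in a collision-dominated nondegenerate Bose gas. They form a convex set governed by one inequality for the squared spin length, and the control for a regular target follows from one scalar diffusion equation. In this limit no smooth noncrossing wall paths are forbidden by their shape alone. The available coherence limits the contrast, range, and duration with which they can be followed. Finding the attainable set at finite Knudsen number remains open.

\emph{Data availability.}
This work is analytical, and no experimental or numerical data were generated.

\end{document}
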